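\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\dH{{\rm dist}_{\mathcal{H}}}
\def\Po{\mathcal{P}^o_{n+1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Short proofs for global thin obstacle solutions]{Short proofs of classification and flexibility for global solutions to the thin obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Thin obstacle problem, global solution, positivity set, contact set}
\subjclass[2020]{35R35, 31B05}

\begin{document}

\begin{abstract}
We give short proofs of the two theorems of Fern\'andez-Real and Yu on global solutions to the thin obstacle problem. The classification of solutions with bounded positivity set is obtained from a Poisson integral and a single layer potential. One implication in its original statement is false; we give a counterexample, and a replacement with the optimal exponent. The approximation of arbitrary compact sets by contact sets follows from one explicit barrier.

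Neither proof uses regularity theory or a limit of solutions.
\end{abstract}

\maketitle

\section{Introduction}

Global solutions to the \emph{classical obstacle problem} are rigid. A compact contact set with nonempty interior is an ellipsoid \cite{Div31,DF86,FS86}, and the unbounded ones are limits of ellipsoids \cite{EFW}.

This note concerns the \emph{thin obstacle problem}, for which the picture is different. We write $x=(x',y)\in\R^n\times\R$ and identify $\R^n$ with the thin space $\{y=0\}$. A \emph{global solution} is a function $u\in C(\R^{n+1})$ such that
\begin{equation}\label{eq:TOP}
\left\{
\begin{array}{rcll}
u&\ge&0&\quad\text{on }\{y=0\},\\
\Delta u&=&0&\quad\text{in }\R^{n+1}\setminus\{y=0,\ u=0\},\\
\Delta u&\le&0&\quad\text{in }\R^{n+1},\\
u(x',y)&=&u(x',-y)&\quad\text{in }\R^{n+1}.
\end{array}
\right.
\end{equation}
Its \emph{contact set}, \emph{positivity set} and \emph{free boundary} are, respectively,
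\[
\Lambda(u)=\{u(\cdot,0)=0\},\qquad \Omega(u)=\R^n\setminus\Lambda(u),\qquad \Gamma(u)=\partial_{\R^n}\Lambda(u).
\]
It has \emph{polynomial growth} if $|u(x)|\le C(1+|x|^m)$ for some $C$ and $m$. The survey \cite{Fer22} gives background on the problem.

Eberle, Ros-Oton and Weiss \cite{ERW} described the solutions with polynomial growth and compact contact set by their expansions at infinity. Eberle and Yu \cite{EY} showed that, under quadratic growth, these contact sets are ellipsoids. For general growth, Fern\'andez-Real and Yu \cite{FY} obtained two theorems: a classification of solutions with bounded positivity set, and the density of contact sets among compact sets. Starting from the former, Kitano \cite{Kit} recently proved that nonempty bounded positivity sets of cubic solutions are ellipsoids.

Our aim is to derive both theorems of \cite{FY} from textbook facts on harmonic and superharmonic functions. We know of no earlier proofs other than the original ones.

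\subsection{Bounded positivity sets}
As in \cite{FY}, let $\Po$ be the set of polynomials $q$ in $\R^{n+1}$, even in $y$, such that $\Delta(yq)=0$ and $\{q(\cdot,0)<0\}$ is bounded. The relevant expansion is
\begin{equation}\label{eq:exp}
u(x)+|y|\,q(x)\to0\quad\text{as}\quad|x|\to\infty.
\end{equation}

\begin{thm}\label{thm:1}
Let $n\ge2$.
\begin{enumerate}[(i)]
\item A global solution with polynomial growth and bounded positivity set satisfies \eqref{eq:exp} for some $q\in\Po$.
\item For each $q\in\Po$, exactly one global solution $u_q$ satisfies \eqref{eq:exp}.
\item The set $\Omega(u_q)$ is empty if $q(\cdot,0)\ge0$. It is bounded if $|x'|^nq(x',0)\to\infty$ as $|x'|\to\infty$.
\item If $q(\cdot,0)$ takes a negative value and $\Omega(u_q)$ is bounded, then
\[
\liminf_{|x'|\to\infty}|x'|^{n+1}q(x',0)>0.
\]
\end{enumerate}
\end{thm}

The statement of \cite[Theorem 1.1]{FY} consists of (i), (ii), and the claim that $\Omega(u_q)$ is bounded for \emph{every} $q\in\Po$. That last claim is false, as the next remark shows. Its proof (\cite[Section 3, Step 3]{FY}) uses that $q\ge1$ outside a ball, which does not follow from $q\in\Po$. Part (iii) covers all the polynomials with this property.

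\begin{rem}\label{rem:counter}
Any polynomial $f$ in $\R^n$ with $\{f<0\}$ bounded is the trace of an element of $\Po$, namely $q=\sum_{j\ge0}(-1)^jy^{2j}\Delta^jf/(2j+1)!$. Take
\[
f(x')=x_1^2\,(|x'|^2-1).
\]
Its negative set is nonempty and bounded, and it vanishes on the unbounded set $\{x_1=0\}$. By (iv), $\Omega(u_q)$ is unbounded.

Requiring $f>0$ outside a ball does not repair the claim. Indeed, the polynomial $(|x'|^2-1)\big(x_1^{2n+2}+(x_1x_2-1)^2\big)$ has this property, but it is of size $t^{-2n}$ at $(1/t,t,0,\dots,0)$ as $t\to\infty$, so (iv) applies again.
\end{rem}

The exponents in (iii) and (iv) differ by one. The following complement, which is not needed for either theorem, shows that the one in (iv) is optimal.

\begin{prop}\label{prop:sharp}
Let $n\ge2$ and $q\in\Po$. If $|x'|^{n+1}q(x',0)\to\infty$ as $|x'|\to\infty$, then $\Omega(u_q)$ is bounded.
\end{prop}

We do not give a criterion when the lower limit in (iv) is positive and finite.

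In \cite{FY}, part (i) is approached through a Liouville theorem in exterior domains, with gradient asymptotics. We instead subtract from $u$ the Poisson integral of its trace. This gives an exact formula, from which both (i) and (iv) can be read. For (ii), the original proof solves an auxiliary obstacle problem, applies Hopf's lemma to it, and takes a limit of solutions in large balls. Here $u_q$ is the least superharmonic majorant of $-|y|q$, and the potential of the negative part of $q(\cdot,0)$ provides the bound. For (iii) we keep the quadratic barrier of \cite{FY}, used at a larger scale.

\subsection{Compact contact sets}
The second result is \cite[Theorem 1.5]{FY}, which holds as stated there.

\begin{thm}\label{thm:2}
Let $n\ge2$, let $K\subset\R^n$ be compact, and let $\eps>0$. Some global solution $u$ with polynomial growth satisfies
\[
K\subset\Lambda(u),\qquad \dH(\Lambda(u),K)\le\eps,\qquad \dH(\Gamma(u),\partial_{\R^n}K)\le\eps,
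\]
where $\dH$ is the Hausdorff distance.
\end{thm}

We take from \cite[Section 6]{FY} the idea of using obstacles $1-f^k$, with $f$ given by the Weierstrass theorem. There, the contact set is located by passing to the limit in the solutions as $k\to\infty$, using the $C^{1,\alpha}$ estimates of \cite{Caf79} and Hopf's lemma. We replace this argument by a comparison with the single function $1-\chi f^k-y^2/16$, where $\chi$ is a cutoff.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains two classical lemmas, with their proofs. Theorem~\ref{thm:1} is proved in Section~\ref{sec:1}, and Proposition~\ref{prop:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:2}, which depends only on Section~\ref{sec:prelim}, contains the proof of Theorem~\ref{thm:2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $n\ge2$. Balls in $\R^{n+1}$ and $\R^n$ are denoted by $B_r$ and $B_r'$, the surface measure on $\{y=0\}$ by $\sigma$, and $t^\pm=\max\{\pm t,0\}$. For bounded $w\in C(\R^n)$, the even Poisson extension is
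\[
Ew(x',y)=\int_{\R^n}P(x'-z,y)\,w(z)\,dz,\qquad P(z,y)=\frac{c_n|y|}{(|z|^2+y^2)^{\frac{n+1}2}},
\]
with $Ew(\cdot,0)=w$. It is the only bounded continuous extension of $w$ that is harmonic in $\{y\ne0\}$. It tends to zero at infinity if $w$ has compact support.

\subsection{Comparison principle}

\begin{lem}[cf.\ {\cite[Lemma 5]{ERW}}]\label{lem:comp}
Let $u$ be a global solution and $B$ a ball. Let $W\in C(\overline B)$ be superharmonic in $B$, with $W\ge0$ on $B\cap\{y=0\}$ and $W\ge u$ on $\partial B$. Then $W\ge u$ in $B$.
\end{lem}

\begin{proof}
The function $W-u$ is nonnegative on $\partial B$ and on $B\cap\Lambda(u)$, and superharmonic in $B\setminus\Lambda(u)$. Apply the minimum principle.
\end{proof}

\subsection{Least superharmonic majorants}
All our solutions come from the following form of Perron's method; see \cite{Mor71} for a general study of such majorants.

\begin{lem}\label{lem:perron}
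Let $\psi\in C(\R^{n+1})$ be even in $y$ and harmonic in $\{y\neq0\}$. If $\psi$ has a superharmonic majorant, then it has a least one, $u$. Moreover, $u$ is continuous, even in $y$, and harmonic outside $\{y=0,\ u=\psi\}$.
\end{lem}

\begin{proof}
Let $u$ be the infimum of all superharmonic majorants. As for any family of superharmonic functions that is locally uniformly bounded below, the lower semicontinuous envelope of the infimum is superharmonic \cite[Chapter 3]{AG}. This envelope lies above $\psi$, so it equals $u$. By minimality, $u$ is even.

Given a ball $B$, let $u_B\le u$ be the superharmonic function obtained by replacing $u$ in $B$ with its Poisson integral. In $B$ we have $u_B\ge\inf_B\psi$. Thus $u_B+\osc_B\psi$ is a majorant, and
\[
u_B\le u\le u_B+\osc_B\psi .
\]
Taking $B$ small shows that $u$ is continuous. Finally, any point outside $\{y=0,\ u=\psi\}$ lies in a ball $B$ such that $\psi\le h\le u$ in $\overline B$ for some harmonic $h$ (either $\psi$ or a constant). Then $u_B\ge h\ge\psi$ in $B$, and so $u=u_B$.
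\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:1}

The Poisson extension in Step 1 is the usual link between \eqref{eq:TOP} and the half-Laplacian. It is used in \cite[Proposition 5.2]{Kit} for cubic solutions, with \eqref{eq:exp} already known. A single layer potential, as in Step 2, serves as a Perron supersolution in \cite{ERW} in the case of compact contact sets.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
There are three steps.

\medskip\noindent{\bf Step 1.} We prove (i) and (iv). Let $u$ have polynomial growth and bounded positivity set, so that $w=u(\cdot,0)\ge0$ has compact support. The function $u-Ew$ is harmonic in $\{y>0\}$, vanishes on $\{y=0\}$, and has polynomial growth. By Schwarz reflection and Liouville's theorem, it agrees in $\{y>0\}$ with a harmonic polynomial that is odd in $y$. Writing this polynomial as $-yq$, we get
\[
u=Ew-|y|q\quad\text{in }\R^{n+1},
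\]
which gives \eqref{eq:exp}.

Near a point of $\R^n\setminus\supp w$, this formula reads $u=|y|h$, with the continuous function
\[
h(x)=c_n\int_{\R^n}\frac{w(z)\,dz}{(|x'-z|^2+y^2)^{\frac{n+1}2}}-q(x).
\]
If $h$ were positive at that point, the superharmonic function $u$ would have a local minimum there without being locally constant. Hence
\begin{equation}\label{eq:lower}
q(x',0)\ge c_n\int_{\R^n}\frac{w(z)\,dz}{|x'-z|^{n+1}}\ge0\qquad\text{for }x'\notin\supp w.
\end{equation}
Thus $q\in\Po$, and (i) holds. Moreover, \eqref{eq:lower} shows that either $w\equiv0$ and $q(\cdot,0)\ge0$, or $\liminf_{|x'|\to\infty}|x'|^{n+1}q(x',0)\ge c_n\int w>0$. Since \eqref{eq:exp} implies polynomial growth and determines $q$, this proves (iv).

\medskip\noindent{\bf Step 2.} We prove (ii). Let $q\in\Po$ and $\psi=-|y|q$, so that $\Delta\psi=-2q\,\sigma$. Let $N$ be the Newtonian potential in $\R^{n+1}$ of the measure $2q^-\sigma$. Since $q^-(\cdot,0)\in C_c(\R^n)$, the function $N$ is continuous, and $0\le N\le C|x|^{1-n}$. Furthermore,
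\[
\Delta(\psi+N)=-2q\,\sigma-2q^-\sigma=-2q^+\sigma\le0.
\]
Therefore Lemma~\ref{lem:perron} applies. As $\psi=0$ on the thin space, its least superharmonic majorant $u$ is a global solution, and
\begin{equation}\label{eq:decay}
0\le u-\psi\le N\le C|x|^{1-n}.
\end{equation}
This gives existence. If $u_1$ and $u_2$ both satisfy \eqref{eq:exp}, then Lemma~\ref{lem:comp} in large balls gives $u_1\le u_2+\eps$ for every $\eps>0$. By symmetry, $u_1=u_2$.

\medskip\noindent{\bf Step 3.} We prove (iii). If $q(\cdot,0)\ge0$, then $N=0$ and $u=\psi$, so $\Omega(u)$ is empty. In general, for $z\in\R^n$ and $r,\delta>0$, we claim that
\begin{equation}\label{eq:crit}
q(\cdot,0)\ge\delta\ \text{ in }B'_r(z),\quad u-\psi\le\frac{\delta r}{n+1}\ \text{ on }\partial B_r(z)\quad\Longrightarrow\quad z\in\Lambda(u).
\end{equation}
Indeed, the function
\[
W=\psi+\delta|y|+\frac{\delta}{(n+1)r}\big(|x'-z|^2-ny^2\big)
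\]
is nonnegative on the thin space, and $\Delta W=2(\delta-q)\sigma\le0$ in $B_r(z)$. On $\partial B_r(z)$ we have $W-\psi=\delta(|y|-y^2/r)+\frac{\delta r}{n+1}\ge u-\psi$. By Lemma~\ref{lem:comp}, $u(z,0)\le W(z,0)=0$.

Now take $r=|z|/2$ and $\delta=(n+1)Cr^{-n}$, with $C$ as in \eqref{eq:decay}. If $|x'|^nq(x',0)\to\infty$, both hypotheses in \eqref{eq:crit} hold for all large $|z|$.
\end{proof}

\section{The optimal exponent}\label{sec:sharp}

To prove Proposition~\ref{prop:sharp} we gain one power in \eqref{eq:decay}, using that the positivity set is sparse at infinity. Condition \eqref{eq:sparse} below is in the spirit of Benedicks' criterion \cite{Ben80}, although we do not use his result.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $\Omega=\Omega(u_q)$, $w=u_q(\cdot,0)$ and $v=u_q+|y|q$. By \eqref{eq:decay}, $v=Ew$. In view of \eqref{eq:crit} with $r=|z|/2$, it suffices to show that $v=O(|x|^{-n})$. By Theorem~\ref{thm:1}(iii), we may assume that $q(\cdot,0)$ has degree $d\ge1$. Let $q_d$ be its homogeneous part of degree $d$.

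\medskip\noindent{\bf Step 1.} If $z\in\Omega$ is large, then \eqref{eq:crit} with $r=\delta=1$ gives a point of $B_1'(z)$ where $0\le q<1$. Hence $|q_d(z)|\le C|z|^{d-1}$, that is, $|z|\,|q_d(z/|z|)|\le C$. After enlarging $C$, this holds in all of $\Omega\setminus B_1'$. In polar coordinates,
\begin{equation}\label{eq:sparse}
\int_{\Omega\setminus B_1'}\frac{dz}{|z|^n}\le\int_{\partial B_1'}\log^+\frac{C}{|q_d|}<\infty,
\end{equation}
because the logarithm of the modulus of a nonzero polynomial is locally integrable, and $q_d$ is homogeneous.

\medskip\noindent{\bf Step 2.} Let $\{q(\cdot,0)<0\}\subset B_\rho'$. Outside $\overline{B_\rho}$, the function $v$ is nonnegative and satisfies $\Delta v=2q\,\sigma\ge0$ in $\{v>0\}$, so it is subharmonic there. For $|x|=t>2\rho$, it follows that
\begin{equation}\label{eq:axis}
v(x)\le Ct^{-n-1}\int_{B_{2t}}v\le Cv(0,t).
\end{equation}
The second inequality comes from $v=Ew$ and
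\[
\int_{B_{2t}}P(x'-z,y)\,dx'\,dy\le Ct^{n+1}P(z,t).
\]
To check this bound, note that for $|z|\le4t$ the integral is at most $4t$ and $P(z,t)\ge ct^{-n}$, while for $|z|>4t$ the integrand is at most $CP(z,t)$.

\medskip\noindent{\bf Step 3.} Let
\[
M(t)=t^nv(0,t)=c_n\int_{\Omega}\big(1+|z|^2/t^2\big)^{-\frac{n+1}2}w(z)\,dz.
\]
Since $M(t)$ is nondecreasing and $t^{-n-1}M(t)$ is nonincreasing, \eqref{eq:axis} gives
\[
w(z)\le C|z|^{-n}M(|z|)\le C|z|^{-n}\big(1+|z|^2/t^2\big)^{\frac{n+1}2}M(t)
\]
for $|z|>2\rho$ and $t>0$. Thus, for $R>2\rho$,
\[
M(t)\le c_n\int_{B_R'}w+CM(t)\int_{\Omega\setminus B_R'}\frac{dz}{|z|^n}.
\]
By \eqref{eq:sparse}, we can fix $R$ so that the last term is at most $M(t)/2$ for all $t$. Then $M$ is bounded, and \eqref{eq:axis} yields $v=O(|x|^{-n})$.
\end{proof}

\section{Approximation of compact sets}\label{sec:2}

We first place a contact set between a compact set and any of its neighborhoods.

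\begin{prop}\label{prop:between}
Let $K\subset U\subset\R^n$, with $K$ compact and nonempty, and $U$ open and bounded. Then some global solution $u$ with polynomial growth satisfies $K\subset\Lambda(u)\subset U$.
\end{prop}

\begin{proof}
By scaling, we may assume that $U\subset B_1'$. The Weierstrass theorem gives a polynomial $f_0$ with $|f_0|<\frac12$ on $K$ and $f_0>1$ on $\overline{B_2'}\setminus U$. Then $f=f_0^2+\frac14|x'|^2\ge0$ satisfies
\[
f<\tfrac12\quad\text{on }K,\qquad f>1\quad\text{on }\R^n\setminus U.
\]
Fix $\chi\in C_c^\infty(\{f<\frac12\})$ with $0\le\chi\le1$ and $\chi=1$ on $K$. Since $\|\chi f^k\|_{C^2}\le Ck^22^{-k}$, we can fix $k\ge1$ such that
\[
\chi f^k\le\tfrac14\qquad\text{and}\qquad|\Delta(\chi f^k)|\le\tfrac18\qquad\text{in }\R^n.
\]
Let $\varphi=1-f^k$, and let $p=\sum_{j\ge0}(-1)^jy^{2j}\Delta^j\varphi/(2j)!$ be the even harmonic polynomial with trace $\varphi$.

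The superharmonic function $G=\min\{1,|x|^{1-n}\}$ lies above $\varphi^+\in C_c(\R^n)$ on the thin space, and hence above $E(\varphi^+)$ by the minimum principle. Let $v\le G$ be the least superharmonic majorant of $E(\varphi^+)$, given by Lemma~\ref{lem:perron}. Since $\varphi>0$ on $K$, the strong minimum principle gives $v>0$ everywhere. On the thin space, therefore,
\[
\{v=\varphi^+\}=\{v=\varphi\}\subset\{\varphi>0\}\subset U.
\]
It follows that $u=v-p$ is a global solution with polynomial growth and $\Lambda(u)\subset U$.

Now consider
\[
W(x',y)=1-\chi(x')f(x')^k-\frac{y^2}{16}.
\]
It is superharmonic, it satisfies $W\ge\varphi$ on the thin space, and $W\ge\frac12\ge G\ge v$ on $\partial B_2$. By Lemma~\ref{lem:comp}, $u\le W-p$ in $B_2$. Since $W-p=0$ on $K$, we conclude that $K\subset\Lambda(u)$.
\end{proof}

It remains to choose the neighborhood.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
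All boundaries are taken in $\R^n$. If $K$ is empty, take $u\equiv1$. Otherwise, cover the compact set $\partial K$ by finitely many balls $B'_\eps(z_i)$ with $z_i\notin K$, and apply Proposition~\ref{prop:between} with
\[
U=\{\dist(\cdot,K)<\eps\}\setminus\{z_1,\dots,z_m\}.
\]
Then $K\subset\Lambda(u)$ and $\dH(\Lambda(u),K)\le\eps$.

A point $z\in\Gamma(u)$ belongs to $U$ but not to the interior of $K$, so $\dist(z,\partial K)=\dist(z,K)<\eps$. Conversely, a point $z\in\partial K$ lies in some $B_\eps'(z_i)$. The segment from $z\in\Lambda(u)$ to $z_i\notin\Lambda(u)$ meets $\Gamma(u)$, so $\dist(z,\Gamma(u))<\eps$.
\end{proof}

\end{document}
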